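# The identification capacity of channels with noisy feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

In 1995 Ahlswede and Zhang gave lower and upper bounds on the identification capacity of a discrete memoryless channel with noisy feedback, and left a gap between them. We close the gap for every finite channel, for both randomized and deterministic encoders, with a strong converse. Their lower bounds are the capacities. We also determine the identification capacity of a channel assisted by a correlated source. The converse uses a backward induction over blocks to produce a short description of the output law of an arbitrary feedback strategy.

## 1. The problem and the results

Alphabets are finite, logarithms are natural, and $h$ is the binary entropy function.

A memoryless channel $W(y,z|x)$ delivers $Y$ to the receiver and $Z$ to the sender. A *strategy* chooses $X_i$ from $(X^{i-1},Z^{i-1})$, either deterministically or with private randomness. An $(n,N,e_1,e_2)$ *identification code* consists of $N$ strategies, with output laws $Q_1,\dots,Q_N$ on $\mathcal Y^n$, and sets $\mathcal D_1,\dots,\mathcal D_N$ such that
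$$Q_i(\mathcal D_i)\ge 1-e_1,\qquad Q_j(\mathcal D_i)\le e_2\quad(j\ne i).$$
Let $N_r(n)$ and $N_d(n)$ be the largest $N$ for randomized and deterministic strategies. The capacities $C_r$ and $C_d$ are the growth rates of $\log\log N$. Let $C$ be the Shannon capacity from $X$ to $Y$. If $C=0$, all strategies have the same output law and identification is impossible.

For an input law $p$, let $(X,Y,Z)\sim pW$, and let $U-(X,Z)-Y$ be a Markov chain. Call $(p,U)$ *feasible* if
$$I(U;Z|X)\le I(XU;Y).$$
Let $c(p)$ be the maximum of $I(XU;Y)$ over feasible $U$. Maxima over $U$ are attained, by Carathéodory's theorem.

### Previous results

Without feedback, $C_r=C$ (Ahlswede–Dueck [1], with the strong converse by Han–Verdú [3]). With noiseless feedback and $C>0$, Ahlswede and Dueck [2] proved $C_r=\max H(Y)$ and $C_d=\max H(Y|X)$. For noisy feedback and $C>0$, the bounds of Ahlswede and Zhang [4] are, in our notation,
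$$\max_{\text{feasible}} I(XU;Y)\le C_r\le\max_p I(XZ;Y),$$
$$\max_{\text{feasible}} I(U;Z|X)\le C_d\le\max_p\min\{I(XZ;Y),H(Z|X)\}.$$
To my knowledge these remain the best general bounds. Recent work [5] obtains second-order rates for noiseless feedback and names noisy feedback as a further direction.

The lower bounds come from generating common randomness. A converse for common randomness would not close the gap, because identification capacity can exceed common-randomness capacity in other models [6, 7].

### New results

**Theorem 1.** Suppose $C>0$, $e_1,e_2>0$ and $e_1+e_2<1$. Then
$$\lim_{n\to\infty}\frac{\log\log N_r(n)}n=\max_{\text{feasible}}I(XU;Y),\qquad
\lim_{n\to\infty}\frac{\log\log N_d(n)}n=\max_{\text{feasible}}I(U;Z|X).$$

The converse is the new part. The theorem also covers channels with i.i.d. states known to the encoder. For strictly causal knowledge, let $Z$ be the state. For causal knowledge, also take Shannon strategies as the inputs.

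In *correlation-assisted identification*, the pairs $(S_i,S_i')$ are i.i.d. A randomized sender knows $S^n$ in advance and the receiver knows $S'^n$. They have $n$ uses of an independent channel of capacity $C$, without feedback. Lower bounds for this model come from common randomness [8, 9].

**Corollary 2.** Let $e_1,e_2>0$ and $e_1+e_2<1$. The correlation-assisted identification capacity is $0$ if $C=0$. Otherwise it equals
$$C+\max\{I(U;S'):\ U-S-S',\ I(U;S)-I(U;S')\le C\}.$$

Boche, Schaefer and Poor [10] showed that this capacity is not Banach–Mazur computable and is not the maximum of one fixed entropic expression. This is consistent with Corollary 2, whose formula has two cases and jumps at $C=0$ (take $S=S'$).

**Example.** Let $S$ be a uniform bit. Let $S'=S$ with probability $\beta\in(0,1)$, and let $S'$ be erased otherwise. Whether $S$ is known in advance or arrives as feedback, the randomized capacity is $\min\{C/(1-\beta),\,C+\beta\log2\}$. The earlier upper bound is $C+\beta\log 2$, which is larger by an unbounded factor as $C\to0$.

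### Method

For achievability we use the coding idea of Chen, Oechtering, Skoglund and Luo [11]. The sender forms a lossy description of what it observed in one block and sends the Wyner–Ziv bin index in the next block. The receiver recovers the descriptions backwards, and they supply a shared key. This gives the direct part, at the rates already found in [4].

The converse also works backwards over blocks. It suffices to describe each possible output law approximately with $e^{nR}$ bits. Channel resolvability [3] does this by sampling whole sequences $(X^n,Z^n)$, at rate $I(XZ;Y)$. We instead cover each block by a codebook just large enough to reproduce its effect on *later* outputs. We then rebuild the output law from the last block to the first.

Each step produces only a set of outputs that is slightly too large. Section 5 turns such a set into an accurate description, at the price of some extra noise. Section 6 removes that noise, so losses do not accumulate over the blocks.

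## 2. The direct part

Time-sharing with a capacity-achieving input and constant $U$ makes the feasibility inequality strict, at arbitrarily small loss. So assume it is strict. For small $\xi>0$, put
$$R_1=(I(U;Y|X)-\xi)^+,\qquad R_2=I(U;Z|X)+\xi-R_1.$$
Then $R_2<I(X;Y)-\xi$. Put $R_3=I(X;Y)-\xi-R_2$ for randomized strategies, and $R_3=0$ for deterministic ones. Indices $t,j,l$ have rates $R_1,R_2,R_3$, respectively.

Use $B$ blocks of length $n_0$. For each block $b$, independently draw codewords $x_b(j,l)$ from $p$, and superposed codewords $u_b(j,l,j',t)$ from $P_{U|X}$. Set $j_1=1$.

In block $b$, the sender picks $l_b$ uniformly and sends $x_b(j_b,l_b)$. It then takes the first pair $(j_{b+1},t_b)$ whose $u$-codeword is jointly typical with the input and the feedback. If none exists, it uses a default pair. The last index $j_{B+1}$ is sent in $O(n_0)$ extra channel uses.

The receiver decodes each $(j_b,l_b)$, since $R_2+R_3<I(X;Y)$. Knowing $j_{b+1}$, it returns to block $b$ and decodes $t_b$. The standard Wyner–Ziv analysis [12, Chapter 11] applies, because $R_1+R_2>I(U;Z|X)$ and either $R_1=0$ or $R_1<I(U;Y|X)$. Hence, for some codebooks, all encoding and decoding steps succeed with probability $1-o(1)$. Both parties then know $K=(l_b,j_{b+1},t_b)_{b\le B}$.

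Let $w_\kappa$ be the probability that encoding succeeds and $K=\kappa$. In each block this requires a specified $l_b$, and feedback typical with a specified pair of codewords. For a small enough typicality parameter,
$$w_\kappa\le 1/G,\qquad \log G=Bn_0\,(R_3+I(U;Z|X)-\xi).$$

As in [2], give each message $i$ an independent uniformly random map $g_i$ from keys to $\{1,\dots,q\}$. The sender transmits $g_i(K)$ in $O(n_0)$ further uses. The receiver accepts $i'$ if this value equals $g_{i'}(K)$. Hoeffding's inequality gives
$$\Pr\Big[\sum_\kappa w_\kappa\mathbf 1\{g_i(\kappa)=g_{i'}(\kappa)\}>2/q\Big]\le e^{-2G/q^2}.$$
So there are $\lfloor e^{G/q^2}\rfloor$ messages with errors $o(1)$ and at most $2/q+o(1)$. In the randomized case, $R_3+I(U;Z|X)\ge I(XU;Y)-3\xi$. Taking $q$ and $B$ large and $\xi$ small proves both lower bounds. (Rate zero is achieved by an ordinary transmission code.) ∎

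## 3. Reduction of the converse to a covering theorem

Let $W_Z$ be the $Z$-marginal of $W$. Put
$$\mathcal A=\{(x,z):W_Z(z|x)>0\},\qquad V(y|x,z)=\frac{W(y,z|x)}{W_Z(z|x)},\qquad \pi_p(x,z)=p(x)W_Z(z|x).$$
Write $A_i=(X_i,Z_i)$. Let $\mathcal S_m$ be the set of laws of $A^m$ under randomized strategies. It is defined by the linear conditions that $Z_i$ has law $W_Z(\cdot|X_i)$ given $(A^{i-1},X_i)$. Thus it is compact and convex. Conditioning on a prefix, or restricting to a prefix, gives another strategy law.

Given $A^m$, the outputs are independent with laws $V(\cdot|A_i)$. We use the same symbol for a channel and its memoryless extension, so the output law of $P$ is $PV$.

**Conventions.** A *description* is a binary string from which a fixed rule reconstructs an object. The rule may depend on $n$, the channel and fixed constants, but not on the strategy. Concatenating descriptions costs only a constant factor. Measures are nonnegative, and $n$ is large. All $o(\cdot)$ terms are uniform: those in a conclusion depend only on the constants and on the $o(\cdot)$ terms in the hypotheses.

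**Theorem 3.** Let $R>c(p)$. There is a neighbourhood $\mathcal O$ of $\pi_p$ with the following property. Suppose $P^\circ\in\mathcal S_n$, every sequence in $E\subseteq\mathcal A^n$ has type in $\mathcal O$, and $P^\circ(E)\ge1/n$. Then there are a set $F\subseteq E$ and a measure $\mu$, described by at most $e^{nR}$ bits, such that
$$P^\circ(F)\ge e^{-o(n)},\qquad \|P^\circ(\cdot|F)V-\mu\|_1=o(1).$$

**Proof of the converse in Theorem 1.** We prove slightly more. Suppose every strategy in a code has its input type almost surely in a closed set $\Pi$. We claim that
$$\limsup_n \tfrac1n\log\log N\le\sup_{p\in\Pi}c(p).\tag{1}$$

Take $R$ larger than the right side. Cover $\{\pi_p:p\in\Pi\}$ by finitely many open neighbourhoods from Theorem 3. For each $(x,z)$, the martingale
$$\sum_i\mathbf 1\{X_i=x\}\big(\mathbf 1\{Z_i=z\}-W_Z(z|x)\big)$$
has variance at most $n$. Hence the type of $A^n$ lies in one of these neighbourhoods with probability $1-o(1)$, uniformly over strategies.

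Within each neighbourhood, apply Theorem 3 repeatedly to the sequences not yet removed, until their mass is below $1/n$. This gives $e^{o(n)}$ disjoint sets $F$ of total mass $1-o(1)$. Describe the measure $\mu$ of each set, and its mass to within $e^{-n}$. We have then described the output law within $o(1)$ using $e^{nR+o(n)}$ bits.

Different messages satisfy $\|Q_i-Q_j\|_1\ge2(1-e_1-e_2)$, so their descriptions differ. This proves (1), and with it the randomized converse.

For deterministic strategies, take $R>\sup_p\min\{c(p),H(Z|X)\}$. At points with $c(p)<R$, proceed as above. At the other points $H(Z|X)<R$, and we choose a neighbourhood on which $\mathbb E_\pi[-\log W_Z(Z|X)]<R$. Every possible sequence with such a type has probability $\prod_iW_Z(z_i|x_i)\ge e^{-nR}$. There are at most $e^{nR}$ of them, so we list those not already removed. The same counting bounds the rate by $R$.

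Finally, fix $p$ and let $U$ attain $c(p)$. Append $Z$ to $U$ with an independent probability, chosen so that the resulting $U'$ has $I(U';Z|X)=\min\{c(p),H(Z|X)\}$. Since $I(XU';Y)\ge c(p)$, the pair $(p,U')$ is feasible. This gives the deterministic converse. ∎

**Proof of Corollary 2.** The case $C=0$ is immediate. For achievability, apply Theorem 1 with feedback $S$, receiver output $(Y,S')$, a capacity-achieving input, and $U$ depending only on $S$.

For the converse, let $W_0$ be the channel and $q^*$ its capacity-achieving output law. Thus $D(W_0(\cdot|x)\|q^*)\le C$ for every $x$. Build a feedback channel with one extra input $*$:

- On input $*$, the sender gets $S$. The receiver gets $S'$ and an independent $Y\sim q^*$.
- On input $x$, the feedback is constant. The receiver gets $Y\sim W_0(\cdot|x)$ and an independent copy of $S'$.

A correlation-assisted code of length $n$ becomes a feedback code of length $2n$ that begins with $n$ copies of $*$. Its input types have $p(*)=1/2$. Comparing output laws with $q^*\times P_{S'}$ gives
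$$2I(XU;YS')\le C+I(U;S'|X=*),\qquad 2I(U;Z|X)=I(U;S|X=*).$$
So $2c(p)$ is at most the stated formula. Now apply (1). ∎

The rest of the paper proves Theorem 3.

## 4. Preliminaries

We use two standard facts about a product law $Q$ on $m\le n$ coordinates with bounded alphabets [13].

- **Marton's inequality.** Any law $P$ can be coupled to $Q$ with expected Hamming distance at most $\sqrt{mD(P\|Q)/2}$.
- **Blowing up.** Let $B^+$ be the Hamming $n^{2/3}$-neighbourhood of $B$. Then $|B^+|\le e^{o(n)}|B|$. If $Q(B)\ge1/n$, then $Q(B^+)\ge1-1/n$.

### 4.1 Slightly better channels

Let $\Omega$ be the disjoint union of $\mathcal A$ and $\mathcal Y$. The channel $V_s:\mathcal A\to\Omega$ reveals its input with probability $s$, and otherwise applies $V$. We call $s$ the *level*, and write $Y_s$ for the whole output sequence.

For $u\le s$ we have $V_u=V_sT_{s\to u}$. Here $T_{s\to u}$ leaves letters of $\mathcal Y$ unchanged. It keeps a letter of $\mathcal A$ with probability $u/s$, and otherwise passes it through $V$.

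For $A\sim P$ on $\mathcal A^m$, write $I_P(s)=I(A;Y_s)$.

**Lemma 4.** The function $I_P$ is nondecreasing and concave, and
$$I_P'(s)=\frac1{1-s}\sum_iH(A_i|Y_s).$$
Also, $H(PV_s)$ is nondecreasing for $0\le s\le 1/(|\mathcal Y|+1)$.

*Proof.* Let $\mathcal R$ be the random set of revealed coordinates, and let $Y$ be the full output of $V$. Then $I_P(s)=I(A;Y)+\mathbb E_{\mathcal R}H(A_{\mathcal R}|Y)$. Differentiating gives
$$I_P'(s)=\sum_i\mathbb E_{\mathcal R}H(A_i|Y,A_{\mathcal R\setminus i}).$$
This is nonnegative, is nonincreasing in $s$, and equals the stated expression. Finally, $H(Y_s|A)=\sum_i[h(s)+(1-s)H(Y_i|A_i)]$ is nondecreasing in the stated range. ∎

### 4.2 An entropy inequality

Fix $R_0\in(c(p),R)$. Extend any function $f$ on $\mathcal A$ to sequences by $f(a)=\sum_if(a_i)$.

**Lemma 5.** There are $\lambda\in[0,1)$, a function $f:\mathcal A\to\mathbb R$, a level $0<\sigma\le1/(|\mathcal Y|+1)$, and a neighbourhood $\mathcal O$ of $\pi_p$ such that
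$$H(\pi V_\sigma)+\mathbb E_\pi f\le(1-\lambda)R_0\qquad(\pi\in\mathcal O).\tag{2}$$
Moreover, for every law $\nu$ on $\mathcal A^m$, every $P\in\mathcal S_m$ and every $s\le\sigma$,
$$H(\nu V_s)+\lambda D(\nu\|P)+\mathbb E_\nu f\ge0.\tag{3}$$

*Proof.* The function $\psi(r)=\max\{I(XU;Y):I(U;Z|X)\le r\}$ is nonnegative, nondecreasing and concave. Since $R_0>c(p)$, we have $\psi(R_0)<R_0$. So a supergradient $\lambda$ at $R_0$ lies in $[0,1)$, and every $U$ satisfies
$$I(U;Y)-\lambda I(U;Z|X)\le\psi(R_0)-\lambda R_0<(1-\lambda)R_0.$$

Put $d(\pi)=\mathbb E_\pi\log[\pi(Z|X)/W_Z(Z|X)]$ and $g(\pi)=H(\pi V)+\lambda d(\pi)$. The average of $g$ over a decomposition of $\pi_p$ indexed by $U$ is $H(Y|U)+\lambda I(U;Z|X)$. So the convex envelope of $g$ at $\pi_p$ exceeds $H(\pi_pV)-(1-\lambda)R_0$.

Since $g$ is continuous on a simplex, its convex envelope is the supremum of its affine minorants. Hence some $f$ satisfies
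$$g(\pi)+\mathbb E_\pi f\ge0\ \text{ for all }\pi,\qquad H(\pi_pV)+\mathbb E_{\pi_p}f<(1-\lambda)R_0.$$
Continuity gives (2).

For (3), let $\pi_i$ be the law of $A_i$ given $A^{i-1}$ under $\nu$. The chain rule gives $H(\nu V)\ge\sum_i\mathbb EH(\pi_iV)$ and $D(\nu\|P)\ge\sum_i\mathbb E\,d(\pi_i)$. This proves (3) at $s=0$. Lemma 4 extends it to $s\le\sigma$. ∎

### 4.3 Flat laws

A law $Q$ on a set of size $e^{O(n)}$ is *flat* if, for some number $H$, we have $-\log Q(Y)=H+o(n)$ with probability $1-o(1)$. Then $H(Q)=H+o(n)$, because an event of probability $o(1)$ contributes $o(n)$ to the entropy.

Suppose $Q$ is flat and $Q'\le Q/\tau$ is a law, where $\tau>0$ is constant. Then $Q'$ is flat and $H(Q')=H(Q)+o(n)$. Indeed, $Q(Y)/n\le Q'(Y)\le Q(Y)/\tau$ with $Q'$-probability at least $1-1/n$.

The next lemma uses the image-size method of [14, Chapter 15].

**Lemma 6.** Consider a bounded number of channels $\Gamma_j$ on $\mathcal A^n$, each acting independently on the coordinates, with bounded output alphabets. If $P^\circ(E)\ge1/n$, there is $F_0\subseteq E$ with $P^\circ(F_0)\ge e^{-O(\sqrt n)}$ such that every $P^\circ(\cdot|F_0)\Gamma_j$ is flat.

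*Proof.* Let $g_j(F)$ be the least size of a set $B$ with $\Gamma_j(B|a)\ge1-1/n$ for all $a\in F$. Choose $F_0\subseteq E$ of positive mass to minimize
$$\sum_j\log g_j(F)-\sqrt n\log P^\circ(F).$$
Comparison with $E$ gives the mass bound. Each $g_j$ is monotone under inclusion. So every $F\subseteq F_0$ with $P^\circ(F|F_0)\ge1/n$ satisfies $\log g_j(F)\ge\log g_j(F_0)-\sqrt n\log n$.

Fix $j$, and put $Q=P^\circ(\cdot|F_0)\Gamma_j$ and $g=g_j(F_0)$. If $Q(B)\ge2/n$, then $F=\{a\in F_0:\Gamma_j(B|a)\ge1/n\}$ has conditional mass at least $1/n$. Blowing up gives $g_j(F)\le|B^+|$. Thus $|B|\ge ge^{-\Delta}$, for a uniform $\Delta=o(n)$.

It follows that $\{y:Q(y)>e^\Delta/g\}$ has mass below $2/n$. By the definition of $g$, the set $\{y:Q(y)<1/(ng)\}$ has mass at most $2/n$. ∎

## 5. From a set of outputs to an accurate description

Put $\delta=(1-\lambda)(R-R_0)/10$.

The next lemma is an entropy version of the link between large eigenvalues and non-expanding sets due to Arora, Barak and Steurer [15]. Penalizing deviations from the channel law is an idea from strong converse proofs such as [16].

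**Lemma 7.** There is a constant integer $k$ with the following property. Let $m\le n$ and $s\le\sigma$. Let $\rho$ be a measure dominated by some $P\in\mathcal S_m$ and supported on $\{f\le\varphi\}$. Put $\mu=\rho V_s$ and $G=\{y:\mu(y)\ge e^{-\beta}\}$. Then the matrix
$$K(y,y')=\sum_a\frac{\rho(a)V_s(y|a)V_s(y'|a)}{\sqrt{\mu(y)\mu(y')}},\qquad y,y'\in G,$$
satisfies
$$\log\operatorname{tr}K^k\le\frac{(\beta+\varphi)^+}{1-\lambda}+\delta n.$$

*Proof.* Put $\delta'=(1-\lambda)\delta/2$. Choose $\kappa\ge1$ with $h(x)+x\log|\Omega|\le\delta'+2\kappa x^2$ on $[0,1]$. Choose $k\ge\max\{2,\kappa\log|\Omega|/\delta'\}$.

Consider any pair $(A,Y)$ with $A\sim\nu$, and let $u=\mathbb E\,D(P_{Y|A}\|V_s(\cdot|A))$. Marton's inequality couples $Y$ to a sample of $\nu V_s$ at expected normalized distance at most $\sqrt{u/(2m)}$. Fano's inequality in each coordinate gives
$$H(Y)\ge H(\nu V_s)-\delta'n-\kappa u.\tag{4}$$

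Let $V^*(a|y)=\rho(a)V_s(y|a)/\mu(y)$. Then
$$\operatorname{tr}K^k=\sum\prod_{j=1}^kV_s(y_j|a_j)V^*(a_{j+1}|y_j).$$
The sum is over sequences $a_j\in\mathcal A^m$ and $y_j\in G$, with $a_{k+1}=a_1$. We may assume that the trace is at least $1$.

In this proof only, let $(A_j,Y_j)_{j\le k}$ be random sequences whose joint law is proportional to the summand. Given $A_1$, they form a Markov chain in the displayed order. Define
$$u_j=\mathbb E\log\frac{\Pr(Y_j|A_j,A_1)}{V_s(Y_j|A_j)},\qquad
v_j=\mathbb E\log\frac{\Pr(A_{j+1}|Y_j,A_1)}{V^*(A_{j+1}|Y_j)},$$
$$D_j=\mathbb E\log\frac{\Pr(A_j|A_1)}{\rho(A_j)},\qquad
D'_j=\mathbb E\log\frac{\Pr(Y_j|A_1)}{\mu(Y_j)}.$$
The $u_j$ and $v_j$ are nonnegative. By the chain rule,
$$\Sigma:=\sum_j(u_j+v_j)=H(A_1)-\log\operatorname{tr}K^k\le n\log|\Omega|.$$

Data processing gives $D_j'\le D_j+u_j$ and $D_{j+1}\le D'_j+v_j$. Also $D_{k+1}=D_1\ge H(A_1)$, since $\rho$ has mass at most one. Thus $H(A_1)\le D_j+\Sigma$ for every $j$, which means
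$$\log\operatorname{tr}K^k\le\min_jD_j.\tag{5}$$

Since $Y_j\in G$, we have $D'_j\le\beta-H(Y_j|A_1)$. Apply (4) and (3) conditionally on $A_1$, using $\rho\le P$. This gives
$$D_{j+1}\le\lambda D_j+\beta+\varphi+\delta'n+\kappa(u_j+v_j).$$
Average over $j$ and use $D_{k+1}=D_1$. We get $(1-\lambda)\min_jD_j\le\beta+\varphi+2\delta'n$. Combine this with (5). ∎

### The remaining constants

Let $v_0>0$ be a lower bound on the positive entries of the single-letter channels $V_s$ for $\sigma/4\le s\le\sigma$. Put
$$t=\min\{1/2,\delta v_0/k\},\qquad\gamma=\frac\delta{2k},\qquad
\varepsilon=\frac\gamma{4\log(1/t)},\qquad M=\frac{64\log|\Omega|}{\sigma^2}.$$
Next choose a step $\eta>0$ such that $\sigma/(2\eta)$ is an integer at least $8$, and
$$\varepsilon\eta\le\delta,\qquad h(4\eta/\sigma)+(4\eta/\sigma)\log|\mathcal Y|<\delta,\qquad 3(12M+8)\eta<\varepsilon.\tag{6}$$
This is possible because $\varepsilon$ does not depend on $\eta$. The *grid* is $\{0,\eta,2\eta,\dots,\sigma\}$. Finally, choose an integer $L$ with
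$$(\log|\Omega|+\delta)/L\le\varepsilon\eta/4.\tag{7}$$

Call a law $P$ on $\mathcal A^m$, where $m\le n$, *admissible* if:

1. It is supported on one type class. We write $\varphi$ for the value of $f$ there.
2. It is at most $e^{o(n)}$ times some member of $\mathcal S_m$.
3. The law $PV_s$ is flat at every grid level.

Conditioning on an event of probability at least a positive constant preserves admissibility. It changes $H(PV_s)$ by $o(n)$ at grid levels. The same holds for $I_P(s)$, since the type determines $H(Y_s|A)$.

**Lemma 8.** Let $s$ and $u=s-\eta\ge\sigma/4$ be grid levels. For each nonempty $B\subseteq\Omega^m$ and each $\varphi$, there is a list of measures, depending only on $(n,m,s,\varphi,B)$, whose members can be indexed by
$$\exp\frac{(\log|B|+\varphi)^++6\delta n}{1-\lambda}$$
bits, with the following property.

Suppose $P$ is admissible with this value $\varphi$, and for a constant $\tau>0$,
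$$PV_s(B)\ge\tau,\qquad\log|B|\le H(PV_s)+\varepsilon\eta n.\tag{8}$$
Then there is $F$ with $P(F)\ge\tau/2$ such that, for every measure $\rho\le P(\cdot|F)$, some member of the list is within $o(1)$ of $\rho V_u$ in $\ell_1$.

*Proof.* Write $T=T_{s\to u}$.

**Step 1: a reference measure.** Let $\mathcal C$ be the compact convex set of measures that are supported on $\{f\le\varphi\}$ and dominated by a member of $\mathcal S_m$. Let $B'$ consist of the points of $B^+$ having positive mass under $\rho V_s$ for some $\rho\in\mathcal C$. If $B'$ is empty, no $P$ satisfies (8).

Otherwise, choose $\bar\rho\in\mathcal C$ to maximize $\sum_{y\in B'}\log(\rho V_s)(y)$. Put $\mu_s=\bar\rho V_s$ and $\mu_u=\bar\rho V_u$. The first-order condition, as for log-optimal portfolios, is
$$\sum_{y\in B'}\frac{(\rho V_s)(y)}{\mu_s(y)}\le|B'|\qquad(\rho\in\mathcal C).\tag{9}$$
Put $\beta=\log|B|+2\delta n$ and $G=\{\mu_u\ge e^{-\beta}\}$. Let $\mathcal H$ be the space of functions supported on $G$, with the $L^2(\mu_u)$ norm.

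**Step 2: a small subspace.** For a letter $a$, let $E_a$ be the projection onto constants in $L^2(V_u(\cdot|a))$. For a sequence $a$, define
$$\Lambda_a=\bigotimes_i\big(E_{a_i}+t(\mathrm{Id}-E_{a_i})\big).$$
Define a positive semidefinite operator $\Lambda$ on $\mathcal H$ by
$$\langle g,\Lambda g\rangle=\sum_a\bar\rho(a)\langle g,\Lambda_ag\rangle_{V_u(\cdot|a)}.$$

The kernel of $\Lambda_a$ is $\prod_i[t\mathbf 1\{y_i=y_i'\}+(1-t)V_u(y'_i|a_i)]$. When $V_u(y|a)>0$, this is at most $(1+t/v_0)^mV_u(y'|a)$. So, in the normalized point basis, $\Lambda$ lies entrywise between $0$ and $(1+t/v_0)^mK$. Here $K$ is the matrix of Lemma 7 for $\bar\rho$ at level $u$. Hence $\operatorname{tr}\Lambda^k\le e^{\delta n}\operatorname{tr}K^k$.

Let $\mathcal E$ be spanned by the eigenvectors of $\Lambda$ with eigenvalues at least $e^{-2\gamma n}$. Then $\dim\mathcal E\le e^{\delta n}\operatorname{tr}\Lambda^k$, so
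$$\dim\mathcal E\le\exp\frac{(\log|B|+\varphi)^++5\delta n}{1-\lambda}.\tag{10}$$

**Step 3: $T$ is small on $\mathcal E^\perp$.** First consider one coordinate, with fixed input $a$. For a function $g$, let $b$ be its variance under $V(\cdot|a)$. Let $\Delta=g(a)-\mathbb E_{V(\cdot|a)}g$. Direct calculation gives
$$\mathbb E\operatorname{Var}(g(Y_u)|Y_s)=\eta b+\frac{u\eta}s\Delta^2,\qquad
\operatorname{Var}g(Y_u)=(1-u)(b+u\Delta^2).$$
The first quantity is at least $\eta$ times the second. Thus $T$, as a map from $L^2(V_u(\cdot|a))$ to $L^2(V_s(\cdot|a))$, satisfies
$$0\preceq T^*T\preceq E_a+(1-\eta)(\mathrm{Id}-E_a).$$

Define $\theta\in(0,1)$ by $t^\theta=1-\eta$. Then $\theta\ge\eta/\log(1/t)$, so $\gamma\theta\ge4\varepsilon\eta$. Taking tensor products gives $T^*T\preceq\Lambda_a^\theta$ for each input sequence $a$.

For $x\in[0,1]$ we have $x^\theta\le e^{-\gamma\theta n}+e^{\gamma n}x$. Apply this to $\Lambda_a$ and sum against $\bar\rho$. For $g\in\mathcal H$ orthogonal to $\mathcal E$, we obtain
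$$\|Tg\|_{\mu_s}^2\le e^{-\gamma\theta n}\|g\|^2+e^{\gamma n}\langle g,\Lambda g\rangle
\le2e^{-4\varepsilon\eta n}\|g\|^2.\tag{11}$$

**Step 4: the list.** Take a $1/n$-net of the ball of radius $e^{2\delta n}$ in $\mathcal E$, with at most $(3ne^{2\delta n})^{\dim\mathcal E}$ points. List the measures $\max(g,0)\mu_u$ for $g$ in the net. The size bound follows from (10). Nothing so far depends on $P$.

**Step 5: approximation.** Given $P$, put $F=\{a:V_s(B|a)\ge\tau/2\}$. Then $P(F)\ge\tau/2$. Let $Q=P(\cdot|F)V_s$, and define
$$B^\circ=\{y\in B^+:\ \mu_s(y)\ge e^{-\varepsilon\eta n}/|B|,\ \ Q(y)\le e^{2\varepsilon\eta n}/|B|\}.$$
Each of the three conditions holds with $Q$-probability $1-o(1)$. Membership in $B^+$ follows from blowing up. The lower bound on $\mu_s$ follows from Markov's inequality and (9), applied to $e^{-o(n)}P(\cdot|F)\in\mathcal C$. The upper bound on $Q$ follows from flatness and (8).

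For $\rho\le P(\cdot|F)$, let $\nu$ be the restriction of $\rho V_s$ to $B^\circ$. Then
$$\|\nu T-\rho V_u\|_1=o(1),\qquad\|\nu/\mu_s\|_{\mu_s}^2\le e^{3\varepsilon\eta n}.$$

By (6), each row of the single-letter channel $T$ has entropy below $\delta$. By Chebyshev's inequality, a sample $Y'\sim T(\cdot|y)$ has $T(Y'|y)\ge e^{-\delta n}$ with probability $1-o(1)$, uniformly in $y$. For $y\in B^\circ$, this implies $\mu_u(Y')\ge\mu_s(y)T(Y'|y)\ge e^{-\beta}$. Hence $\nu T(G^c)=o(1)$.

Put $\zeta=\mathbf 1_G\,\nu T/\mu_u$. For every $g\in\mathcal H$, Cauchy–Schwarz gives
$$|\langle\zeta,g\rangle|=\Big|\sum_y\nu(y)Tg(y)\Big|\le e^{3\varepsilon\eta n/2}\|Tg\|_{\mu_s}.$$
Since $T$ is a contraction, $\|\zeta\|\le e^{2\delta n}$. By (11), the distance from $\zeta$ to $\mathcal E$ is at most $\sqrt2e^{-\varepsilon\eta n/2}$. So a net point is within $o(1)$ of $\zeta$ in $L^2(\mu_u)$, and hence in $L^1(\mu_u)$. Taking its positive part does not increase this distance. ∎

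## 6. Regaining the lost level

Lemma 8 lowers the level by $\eta$, and tolerates an excess of $\varepsilon\eta n$ in $\log|B|$. Where $I_P$ has bounded curvature, we can raise the level by $2\eta$ with an excess of only $O(\eta^2n)$. The calculation is related to the pinning lemma [17].

**Lemma 9.** Let $P$ be admissible, and let $s\in[3\sigma/8,5\sigma/8]$ be a grid level. Suppose that
$$2[I_P(s-\eta)-I_P(s-2\eta)]-[I_P(s+\eta)-I_P(s-\eta)]\le12M\eta^2n+o(n),\tag{12}$$
and that $B$ satisfies (8). Then there are a set $F$ with $P(F)\ge\tau/8$ and a measure $\mu$ with
$$\|P(\cdot|F)V_s-\mu\|_1=o(1).$$
Given $B$, the measure $\mu$ has a description of length at most
$$\exp\frac{H(PV_\sigma)+\varphi+8\delta n}{1-\lambda}.$$

*Proof.* Put $u=s-\eta$ and $v=s+\eta$. Apply Lemma 8, and let $P_1$ be $P$ conditioned on the resulting set. Then $P_1$ is admissible and still satisfies (12). All probabilities below refer to $P_1$. Write $Q_x=P_1V_x$ and $I=I_{P_1}$.

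**Step 1: describe the single-coordinate posteriors.** For each coordinate $i$ and letter $a$, apply the conclusion of Lemma 8 to $\rho=P_1\mathbf 1\{A_i=a\}$. These $m|\mathcal A|$ list indices describe every joint law of $(A_i,Y_u)$ within $o(1)$.

By normalizing, we obtain estimates $\hat b_i(\cdot|y)$ of the law of $A_i$ given $Y_u=y$. Their expected $\ell_1$ errors are $o(1)$, uniformly in $i$. Put $b_i=(1-\eta)\hat b_i+\eta/|\mathcal A|$. The logarithm is Lipschitz on $[\eta/|\mathcal A|,1]$, and $-\log(1-\eta)\le2\eta$. Therefore
$$\mathbb E[-\log b_i(A_i|Y_u)]\le H(A_i|Y_u)+2\eta+o(1).\tag{13}$$

We also obtain a law within $o(1)$ of $Q_u$. Let $\hat Q$ be its equal mixture with the uniform law. The ratio $Q_u/\hat Q$ is always at most $2|\Omega|^m$, and is at most $4$ outside a set of $Q_u$-mass $o(1)$. So $D(Q_u\|\hat Q)=o(n)$.

**Step 2: raise the level.** Put $q=2\eta/(1-u)\le4\eta$. We can generate $Y_v$ from $(A,Y_u)$ as follows. Select each unrevealed coordinate independently with probability $q$, and replace each selected symbol by $A_i$. Call the selected set $\mathcal R$. Under this coupling $A-Y_v-Y_u$ is a Markov chain, so
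$$H(A_{\mathcal R}|Y_u,\mathcal R)=I(v)-I(u).$$

Define a law $\hat Q_v$ by imitating this procedure. Start from $y\sim\hat Q$, and fill the selected coordinates independently from $b_i(\cdot|y)$. Data processing, the chain rule, (13) and Lemma 4 give
$$\begin{aligned}
D(Q_v\|\hat Q_v)&\le q\sum_i\big(H(A_i|Y_u)+2\eta\big)-[I(v)-I(u)]+o(n)\\
&\le2\eta I'(u)-[I(v)-I(u)]+8\eta^2n+o(n)\\
&\le(12M+8)\eta^2n+o(n).
\end{aligned}$$
The last line uses (12) and the concavity bound $\eta I'(u)\le I(u)-I(u-\eta)$.

The positive part of $\log(Q_v/\hat Q_v)$ has mean at most $D(Q_v\|\hat Q_v)+1$. With probability at least $2/3$, it is at most three times this number. By flatness and (6), the set
$$B_v=\{y:\hat Q_v(y)\ge e^{-H(Q_v)-\varepsilon\eta n}\}$$
therefore has $Q_v$-mass at least $1/2$. It also satisfies $\log|B_v|\le H(Q_v)+\varepsilon\eta n$. It is determined by $\hat Q_v$ and its cardinality.

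**Step 3: return to level $s$.** Apply Lemma 8 to $P_1$ and $B_v$ at level $v$, with $\tau=1/2$. This gives a set of $P_1$-mass at least $1/4$ whose conditional output at level $s$ is described by one more list index. Let $F$ be its intersection with the first set. Then $P(F)\ge\tau/8$.

We used $m|\mathcal A|+1$ list indices, and $O(n)$ bits for the length, type, level and cardinality. By Lemma 4, both $\log|B|$ and $\log|B_v|$ are at most $H(PV_\sigma)+\delta n+o(n)$. By (3), $H(PV_\sigma)+\varphi\ge-o(n)$. The length bound follows from Lemma 8. ∎

## 7. Backward reconstruction: proof of Theorem 3

### 7.1 Blocks

Split the coordinates into $L$ consecutive blocks, each of length $\lfloor n/L\rfloor$ or $\lceil n/L\rceil$. Write $A_{\le\ell}$ for the first $\ell$ blocks and $A_{(\ell)}$ for block $\ell$. Write $Y_s^{>\ell}$ for the level-$s$ outputs after block $\ell$.

There are polynomially many possible lists of block types. Restrict $E$ to the most likely list, so that its mass is still at least $n^{-O(1)}$. The proof of Lemma 6 applies unchanged to such a set. Apply it to the channels that produce
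$$A_{\le\ell},\qquad(A_{\le\ell},Y_s^{>\ell}),\qquad(A_{\le\ell},Y_s^{>\ell+1}),$$
for all $\ell$ and all grid levels. We obtain $F_0\subseteq E$ with $P^\circ(F_0)\ge e^{-o(n)}$.

From now on, let $A\sim P^\circ(\cdot|F_0)$. Let $\varphi_\ell$ be the constant value of $f$ on the part of $A$ after block $\ell$. Define
$$H_\ell(s)=H(Y_s^{>\ell}|A_{\le\ell}),\qquad I_\ell(s)=I(A;Y_s^{>\ell}|A_{\le\ell}),$$
$$J_\ell(s)=I(A_{(\ell+1)};Y_s^{>\ell+1}|A_{\le\ell}),\qquad
r_\ell=\frac{H_\ell(\sigma)+\varphi_\ell}{1-\lambda}.$$
We have $r_L=0$. Subadditivity and concavity of entropy, together with (2), give $r_0\le nR_0$.

For a prefix $\alpha$ of $\ell$ blocks, let $P_\alpha$ be the conditional law of the remaining blocks. Outside a set of prefixes of probability $o(1)$, the law $P_\alpha$ is admissible and, at all grid levels,
$$H(P_\alpha V_s)=H_\ell(s)+o(n),\qquad I_{P_\alpha}(s)=I_\ell(s)+o(n).\tag{14}$$
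Call these prefixes *regular*. To verify the assertion, note that Lemma 6 gives $-\log\Pr(Y_s^{>\ell}|A_{\le\ell})=H_\ell(s)+o(n)$ with probability $1-o(1)$. Markov's inequality then gives conditional flatness and (14). Also, $P^\circ(F_0|\alpha)\ge P^\circ(F_0)/n$ with probability at least $1-1/n$, which gives the required domination.

### 7.2 The cost of one block

We claim that
$$r_\ell\ge r_{\ell+1}+J_\ell(\sigma)-o(n).\tag{15}$$
Let $Y'$ be the level-$\sigma$ output of block $\ell+1$, and let $Y''=Y_\sigma^{>\ell+1}$. Then
$$H_\ell(\sigma)-H_{\ell+1}(\sigma)=J_\ell(\sigma)+H(Y'|Y'',A_{\le\ell}).$$
Apply (3) to the law of $A_{(\ell+1)}$ given $(Y'',A_{\le\ell})$. As the reference strategy, use the law of that block under $P^\circ$ given the prefix. The expected divergence is at most $J_\ell(\sigma)-\log P^\circ(F_0)$. Hence
$$H(Y'|Y'',A_{\le\ell})+\varphi_\ell-\varphi_{\ell+1}\ge-\lambda J_\ell(\sigma)-o(n).$$
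The last two displays prove (15).

### 7.3 Choosing the levels

Let $s_\ell$ be the smallest grid minimizer of
$$\Phi_\ell(s)=I_\ell(s)+nM(s-\sigma/2)^2.$$
These levels have three properties.

**Range.** Comparison with $s=\sigma/2$ gives $|s_\ell-\sigma/2|\le\sigma/8$.

**Order.** The difference $\Phi_\ell-\Phi_{\ell+1}=I(A_{(\ell+1)};Y_s^{>\ell}|A_{\le\ell})$ is nondecreasing in $s$. If $s_{\ell+1}<s_\ell$, this would give $\Phi_\ell(s_{\ell+1})\le\Phi_\ell(s_\ell)$, contrary to the choice of $s_\ell$. So $s_\ell\le s_{\ell+1}$.

**Curvature.** Put $s=s_\ell$ and $\Delta_j=I_\ell(s+(j+1)\eta)-I_\ell(s+j\eta)$. Let $a=-2nM\eta(s-\sigma/2)$ and $b=nM\eta^2$. Comparing $s$ with $s+\eta$ and with $s-2\eta$ gives
$$\Delta_0\ge a-b,\qquad\Delta_{-2}+\Delta_{-1}\le2a+4b.$$
Concavity gives $\Delta_{-1}\ge\Delta_0$. Therefore
$$2\Delta_{-2}-\Delta_{-1}-\Delta_0\le2(2a+4b)-4(a-b)=12b.$$
By (14), condition (12) holds at level $s_\ell$ for every regular prefix of $\ell$ blocks.

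### 7.4 The induction

**Claim.** For each $\ell$ there are a constant $\tau_\ell>0$ and a set of regular prefixes of probability at least $\tau_\ell$ with the following property. Each prefix $\alpha$ in the set has an event $F_\alpha$ and a measure $\mu_\alpha$ such that
$$P_\alpha(F_\alpha)\ge\tau_\ell,\qquad\|P_\alpha(\cdot|F_\alpha)V_{s_\ell}-\mu_\alpha\|_1=o(1),$$
and $\mu_\alpha$ has a description of length at most
$$\exp\Big(r_\ell+\frac{8\delta n}{1-\lambda}+\frac{(L-\ell)\delta n}L+o(n)\Big).\tag{16}$$

For $\ell=L$ the remaining sequence is empty, and the claim holds with $\tau_L=1$. Assume it for $\ell+1$. Write $\tau=\tau_{\ell+1}$, $s=s_\ell$ and $Y''=Y_s^{>\ell+1}$.

**Sets for the longer prefixes.** Let $\alpha'$ be a prefix supplied by the induction hypothesis. Since $s\le s_{\ell+1}$, we can pass $\mu_{\alpha'}$ through $T_{s_{\ell+1}\to s}$. Let $B_{\alpha'}$ consist of the
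$$\lfloor\exp(H_{\ell+1}(s)+\varepsilon\eta n/2)\rfloor$$
most likely points of the result, or all points if there are fewer. Break ties by a fixed order. Flatness shows that this set has mass $1-o(1)$ under $P_{\alpha'}(\cdot|F_{\alpha'})V_s$. For all other prefixes, let $B_{\alpha'}$ be empty. Then
$$\Pr[Y''\in B_{A_{\le\ell+1}}]\ge\tau^2-o(1).$$

**A codebook for block $\ell+1$.** Put $N_\ell=\lceil\exp(J_\ell(s)+\delta n/L)\rceil$. Let $\mathcal G$ be the event that $Y''\in B_{A_{\le\ell+1}}$ and
$$\frac{\Pr(A_{(\ell+1)}|A_{\le\ell},Y'')}{\Pr(A_{(\ell+1)}|A_{\le\ell})}\le N_\ell.$$
By the flatness arranged in Section 7.1, the logarithm of this ratio is $J_\ell(s)+o(n)$ with probability $1-o(1)$. Thus $\Pr(\mathcal G)\ge\tau^2-o(1)$.

For each prefix $\alpha$ of $\ell$ blocks, draw $N_\ell$ independent one-block extensions from their conditional law. Let $B'_\alpha$ be the union of their sets $B_{\alpha'}$. One draw covers a given $y$ with probability at least $\Pr(\mathcal G|\alpha,y)/N_\ell$. So the union covers $y$ with probability at least
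$$1-e^{-\Pr(\mathcal G|\alpha,y)}\ge\tfrac12\Pr(\mathcal G|\alpha,y).$$
We can therefore fix the draws so that $\Pr[Y''\in B'_{A_{\le\ell}}]\ge\tau^2/3$.

Form $B_\alpha$ by allowing arbitrary symbols on block $\ell+1$, followed by a point of $B'_\alpha$. Note that
$$J_\ell(s)+H_{\ell+1}(s)=H(Y''|A_{\le\ell})\le H_\ell(s).$$
By (7), it follows that
$$\log|B_\alpha|\le H_\ell(s)+\tfrac34\varepsilon\eta n+O(1).$$
The regular prefixes with $P_\alpha V_s(B_\alpha)\ge\tau^2/6$ have probability at least $\tau^2/6-o(1)$. For each of them, both (8) and (12) hold. Lemma 9 supplies $F_\alpha$ and $\mu_\alpha$, and we may take $\tau_\ell=\tau^2/48$.

**Length.** To describe $B_\alpha$, give at most $N_\ell$ descriptions from the previous stage and $O(n)$ further bits. Since $J_\ell(s)\le J_\ell(\sigma)$, inequality (15) bounds their total length by (16). By (14), the additional description from Lemma 9 has length at most $\exp(r_\ell+8\delta n/(1-\lambda)+o(n))$. The two lengths add, so (16) holds. This proves the claim.

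### 7.5 Conclusion

At $\ell=0$ we obtain $F\subseteq F_0\subseteq E$ with $P^\circ(F)\ge\tau_0P^\circ(F_0)\ge e^{-o(n)}$. Pass the described measure through $T_{s_0\to0}$. The result is within $o(1)$ of $P^\circ(\cdot|F)V$. Its description has length at most
$$\exp\Big(nR_0+\frac{9\delta n}{1-\lambda}+o(n)\Big)\le e^{nR}.$$
This proves Theorem 3, and completes the proofs of Theorem 1 and Corollary 2. ∎
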